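\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Laughlin's state as a \\ projected entangled pair state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a bond dimension is needed to approximate Laughlin's wave function by a projected entangled pair state. On an $L\times L$ lattice, at every filling factor $1/q$, all amplitudes can be reproduced with relative error $\eps$ at bond dimension $\exp(O(K^{1/4}\log K))$, where $K=\log(L/\eps)$. This is smaller than any power of $L/\eps$. The result extends to the continuum wave function, for bosons and for fermions. A lower bound shows that the exponent $1/4$ is optimal, and that there is no exact representation with bounded bond dimension. The construction resembles a block decomposition that Jansen used for Laughlin's function on cylinders.
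\end{abstract}

\tableofcontents

\section{Introduction}

Laughlin's wave function~\cite{lau} is the basic example of a state with chiral topological order. It describes the fractional Hall effect at filling factor $1/q$. Restricted to a lattice, it gives the chiral spin liquid of Kalmeyer and Laughlin~\cite{kl} and its relatives~\cite{ncs,tncs}. Projected entangled pair states (PEPS)~\cite{vc,cpsv} are the standard tensor networks for two-dimensional systems. This article asks whether they describe Laughlin's function efficiently, that is, with a bond dimension at most polynomial in the system size and in the inverse error.

Chiral states have long been a difficult case for PEPS. For free fermions, chiral PEPS exist, but they cannot be ground states of gapped short-range Hamiltonians~\cite{dr,wtsc}. Numerical PEPS for chiral spin liquids work well at short distances and show long-range tails in their correlations~\cite{pcs,hasik}. Laughlin's function has exact representations as a matrix product state~\cite{zm,sw} and as a field tensor network~\cite{nhcs}, but their bond spaces are infinite-dimensional. It is also a product of matrix product states along overlapping strings~\cite{glasser}, but the number of strings grows with the system.

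Two recent works prove polynomial bounds for large classes of states. The first~\cite{oai} treats the unique ground state of a gapped nearest-neighbor Hamiltonian on a square with open boundaries. No such Hamiltonian is known for Laughlin's function, and none is expected, because of the edge modes. In the second, Cirac and Trivedi~\cite{ct} treat gapped and critical free fermions and certain projected families of chiral states. They ask for an extension to more general chiral topological states. Free-fermion results do not transfer directly to Laughlin's function, although it is a power of a Slater determinant: an approximation in norm need not stay accurate when its amplitudes are raised to a power.

We answer the question for all Laughlin states, with a bound that is better than polynomial and nearly sharp. For the half-filled lattice states and norm error $1/L$, the smallest possible bond dimension turns out to be
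\[
 D=\exp\bigl((\log L)^{1/4+o(1)}\bigr).
\]
The upper bound holds amplitude by amplitude. It assumes neither a spectral gap nor screening in the associated plasma.

The method has parallels in Jansen's study of Laughlin's function on thick cylinders~\cite{jansen}, which builds on~\cite{jls}. Two ideas in that work have analogues here. The first concerns a Vandermonde determinant that is cut into a left and a right block. The blocks interact mainly through one integer, the particle excess. On regular configurations with zero excess, the remaining interaction is bounded uniformly in the system size. The second idea is to write the state as a sum, over discrete labels, of products of local objects that need not be positive. On a cylinder the labels form a renewal process.

In the plane we use square blocks. The role of the particle excess is played by the charge, dipole and quadrupole moments of a block. Once these are fixed, the rest of its interaction with distant blocks is bounded uniformly in $L$. This allows us to replace all higher moments by discrete labels with complex weights, and the sum over labels is a PEPS.

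The exponent $1/4$ arises as follows. For an error $e^{-K}$, the first $\sqrt K$ or so multipole moments are treated one at a time. The others are exponentially small in $\sqrt K$, so a joint Taylor expansion of order $\sqrt K$ suffices for them. This leaves $O(\sqrt K)$ tasks, each carried out by a chain of small tensors. If every site knows the occupation numbers of $b$ sites in its row, a chain has to visit only every $b$-th column. Up to logarithms, $\log D$ is then $b+\sqrt K/b$.

Several tools are borrowed. The grouping of pairs by dyadic squares is that of the fast multipole method~\cite{gr}. Products of chains are string-bond states~\cite{swvc}. The layout of circuits on a grid is standard in chip design~\cite{thompson}, and the lower bound uses Onsager's smearing of charges~\cite{onsager}.

The tensors we construct depend on the site, and we make no claim about the cost of contracting them. Non-Abelian states such as the Moore--Read state are not covered.

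Sect.~\ref{sec:results} contains the precise statements, and Sect.~\ref{sec:networks} three elementary constructions of networks. In Sect.~\ref{sec:blocks} we cut the Vandermonde determinant into blocks and treat short and intermediate distances. Long distances are treated in Sect.~\ref{sec:far}, where the upper bounds are proven. The lower bound is proven in Sect.~\ref{sec:lower}.

\section{Main results}\label{sec:results}

Let $L\geq4$ be a power of two and $\Lambda=\{x_1+ix_2:\ x_1,x_2=0,\ldots,L-1\}\subset\C$, with nearest-neighbor bonds. A \emph{dyadic square} is one of the squares obtained from $\Lambda$ by repeated quartering. We order the sites along a Hilbert curve, so that consecutive sites are neighbors and every dyadic square is an interval.

For occupation numbers $n\in\{0,1\}^\Lambda$, the lattice Laughlin function is
\begin{equation}\label{eq:psi}
 \Psi(n)=\mathbf 1\Bigl\{\sum_x n_x=N\Bigr\}\ \Delta(n)^q\prod_{x:\,n_x=1} w_x,
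 \qquad \Delta(n)=\prod_{x<y}(x-y)^{n_xn_y}.
\end{equation}
The one-body weights $w_x\in\C$ are arbitrary. They may contain the usual Gaussian, factors $x-\zeta$ for quasi-holes, or zeros that cut out a domain.

A PEPS with bond dimension $D$ is a function
\[
 \Phi(n)=\sum_{\alpha}\ \prod_{x\in\Lambda}A_x\bigl(n_x;(\alpha_e)_{e\ni x}\bigr),
\]
where each bond $e$ has an index $\alpha_e\in\{1,\ldots,D\}$ and the $A_x$ are complex tensors. We write $\|\cdot\|$ for the norm of $\ell^2(\{0,1\}^\Lambda)$.

\begin{theorem}[Approximation of all amplitudes]\label{thm:upper}
For every $q\in\Z$ there is a constant $C_q$ with the following property. For all $L$, $N$, $(w_x)$ and $0<\eps\leq1/4$, there is a PEPS $\Phi$ with
\[
 \log D\leq C_q\,\bigl(\log(L/\eps)\bigr)^{1/4}\,\log\log(L/\eps)
\]
such that $|\Phi(n)-\Psi(n)|\leq\eps\,|\Psi(n)|$ for every $n$. In particular, $\|\Phi-\Psi\|\leq\eps\|\Psi\|$.
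\end{theorem}

\begin{remark}[Fermions]
For odd $q$, $\Psi(n)$ is the coefficient of the ordered product $\prod_x(c_x^*)^{n_x}$ applied to the vacuum. Add to each bond of the Hilbert curve one fermionic mode, which carries the parity of the number of particles on the preceding sites, and keep all other indices bosonic. This turns $\Phi$ into a fermionic PEPS~\cite{kraus} with bond dimension at most $2D$.
\end{remark}

\begin{remark}[Several components]
Approximations with small relative errors can be multiplied. Suppose that there are several species with occupation numbers $n^a$, and at most one particle per site. Give each pair $x<y$ with species $a,b$ the factor $(x-y)^{\kappa_{ab}}$, where $\kappa$ is a symmetric integer matrix. The resulting Halperin function~\cite{halperin} is a product of integer powers of the functions $\Delta(n^a)$ and $\Delta(n^a+n^b)$. It therefore obeys the same bound.
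\end{remark}

For the lower bound we need specific weights. We take the half-filled lattice states of~\cite{ncs,tncs},
\begin{equation}\label{eq:half}
 q\geq1,\qquad N=L^2/2,\qquad |w_x|=\prod_{y\neq x}|x-y|^{-q/2}.
\end{equation}
For $q=2$ and suitable phases, this is the finite-volume Kalmeyer--Laughlin state of~\cite{ncs}.

\begin{theorem}[Lower bound]\label{thm:lower}
Assume~\eqref{eq:half} and let $0\leq\eps\leq1/16$. Every PEPS $\Phi$ with $\|\Phi-\Psi\|\leq\eps\|\Psi\|$ satisfies
\[
 \log D\geq c_q\min\Bigl\{L,\ \Bigl(\frac{\log(1/\eps)}{\log\log(1/\eps)}\Bigr)^{1/4}\Bigr\}-1,
\]
where $c_q>0$ depends only on $q$. For $\eps=0$ the minimum is to be read as $L$.
\end{theorem}

When $\eps$ is a fixed negative power of $L$, the two bounds on $\log D$ differ by a factor $O((\log\log L)^{5/4})$. This gives the formula stated in the introduction.

Finally, consider the original wave function in $L^2(\C^N)$,
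\[
 \Psi^{\mathrm{cont}}(z_1,\ldots,z_N)=\prod_{j<k}(z_j-z_k)^q\,\exp\Bigl(-\frac14\sum_j|z_j|^2\Bigr).
\]
Divide a square in the plane into $L\times L$ cells, and let the normalized indicator of each cell be an orbital. A PEPS with particle number $N$ then defines an element of $L^2(\C^N)$.

\begin{theorem}[Continuum]\label{thm:cont}
Let $q\geq1$, $N\geq2$ and $0<\eps\leq1/4$. There are a grid with $L\leq(N/\eps)^{C}$ and a PEPS on it, fermionic for odd $q$, whose distance to $\Psi^{\mathrm{cont}}$ is at most $\eps\|\Psi^{\mathrm{cont}}\|$, with
\[
 \log D\leq C\bigl(\log(N/\eps)\bigr)^{1/4}\log\log(N/\eps).
\]
The constant $C$ depends only on $q$.
\end{theorem}

The cells in this theorem are much smaller than the magnetic length. The total number of tensor entries is nevertheless polynomial in $N/\eps$.

\section{Networks on the square lattice}\label{sec:networks}

\subsection{Tracks and loads}

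It is convenient to describe a PEPS by variables that extend over several bonds. A \emph{network} has finitely many variables. Each has a finite range and a \emph{track}, which is a connected subgraph of $\Lambda$, possibly a single site. Every site $x$ carries a complex weight, which may depend on $n_x$ and on the variables whose tracks contain $x$.

The \emph{value} of the network is the sum, over all variables, of the product of the weights. The \emph{load} of a bond is the sum of $\log|\text{range}|$ over the variables whose tracks contain it. The load of the network is the largest load of a bond.

\begin{lemma}\label{lem:peps}
The value of a network with load $\lambda$ is a PEPS with $\log D\leq\lambda$.
\end{lemma}

\begin{proof}
Let the index of a bond list the values of the variables on that bond. Let $A_x$ vanish unless the bonds at $x$ assign the same value to each variable that they share. Otherwise let $A_x$ be the weight of $x$, summed over the variables with track $\{x\}$. Since tracks are connected, consistent choices of indices correspond bijectively to values of the remaining variables.
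\end{proof}

When two networks are superimposed, their values multiply and the loads of each bond add. We can \emph{force} a variable to take a value that is computable at some site of its track, by including an indicator in the weight of that site.

Fix a power of two $b$. For every $x$, introduce a binary variable forced to equal $n_x$. Its track consists of the sites in the row or column of $x$ within distance $2b$ of $x$. We call these variables the \emph{copies}. Their load is $O(b)$, and they can be shared by any number of networks.

\begin{example}
If $x$ and $y$ differ by at most $2b$ in each coordinate, the copies of $n_x$ and $n_y$ meet at $x_1+iy_2$. The factor $(x-y)^{qn_xn_y}$ can be placed there. With $b=L$ this gives an exact PEPS for $\Psi$ with $\log D=O(L)$. So Theorem~\ref{thm:lower} has the right order at $\eps=0$.
\end{example}

\subsection{Polynomials in linear forms}

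Let $\mathcal R$ be a rectangle that is a union of dyadic squares of side $b$. For $0\leq j<b$, the $j$-th \emph{comb} of $\mathcal R$ consists of all columns of $\mathcal R$ with abscissa $\equiv j\bmod b$, together with the lowest row of $\mathcal R$ with ordinate $\equiv j\bmod b$. It is a tree. Its \emph{root} is the point where the first of these columns meets that row. Different combs of $\mathcal R$ have no bond in common.

\begin{lemma}[Strings]\label{lem:string}
Let $f_1,\ldots,f_d$ be linear forms in $(n_x)_{x\in\mathcal R}$, and let $p$ be a polynomial of degree at most $M$. Then $p(f_1,\ldots,f_d)$ is the value of a network that consists of the copies and of one variable on each bond of a prescribed comb, with range of size $\chi=\binom{M+d}{d}$. The polynomial $p$ may depend on further variables whose tracks contain the root.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of polynomials in $\theta_1,\ldots,\theta_d$, modulo the monomials of degree larger than $M$. It has dimension $\chi$. Cut the rows of $\mathcal R$ into segments of $b$ sites. Each segment meets the columns of the comb in exactly one site $v$, and the copies at $v$ determine the contribution $f_i^v$ of the segment to $f_i$. Put $e_v=\exp(\sum_i\theta_if_i^v)\in\mathcal A$, and $e_v=1$ at the other sites of the comb.

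Let each site multiply $e_v$ with the elements received from its children and pass the product towards the root. This operation is multilinear. It is therefore described by weights with one index per bond, running over a basis of $\mathcal A$. The root obtains $\exp(\sum_i\theta_if_i)$. The coefficients of this element are the monomials $f^\alpha/\alpha!$ with $|\alpha|\leq M$, so a linear functional at the root turns it into $p(f)$.
\end{proof}

We call such a network a \emph{string} of size $\chi$. Given $T$ strings of size at most $\chi$ in one rectangle, we distribute them evenly among its combs. Apart from the copies, their load is then at most
\begin{equation}\label{eq:strings}
 \lceil T/b\rceil\log\chi ,
\end{equation}
and each row contains the roots of at most $\lceil T/b\rceil$ strings.

\subsection{Circuits}

Two dyadic squares of the same side are \emph{adjacent} if they are equal or touch along an edge or at a corner. Fix a power of two $\sigma\leq L$, and call the dyadic squares of side $\sigma$ \emph{blocks}.

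\begin{lemma}[Circuits]\label{lem:circuit}
Consider a Boolean circuit whose gates have at most two inputs. Suppose that each input bit of the circuit is given at a site, with at most $u$ such bits in any row of any block. Suppose also that the gates are assigned to blocks, at most $\sigma$ to each, and that every gate reads only from adjacent blocks. Then a network of load $O(u+1)$ forces the values of all gates. An arbitrary complex weight may be attached to the value of each gate.
\end{lemma}

\begin{proof}
Place the gates of a block on distinct sites of its diagonal. If a bit located at $x$ is read by the gate at $y$, let its track contain the path from $x$ along the row to $y_1+ix_2$, and from there along the column to $y$. A horizontal bond is used only by bits located in its row, in one of at most four blocks. A vertical bond is used only by bits read by at most four gates in its column. Each gate is forced at its own site.
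\end{proof}

\section{Block structure of the Vandermonde determinant}\label{sec:blocks}

\subsection{Factorization over pairs of squares}

In this section and the next, constants depend only on $q$. Let $t$ be the smallest integer $t\geq t_0(q)$ for which $K=t^2$ satisfies
\begin{equation}\label{eq:K}
 L/\eps\leq2^{K/8}.
\end{equation}
Thus $K=O(\log(L/\eps))$. We choose $t_0(q)$ large, and use without comment inequalities that hold for all large $t$. Let $b$ and $\sigma$ be the powers of two with
\[
 \sqrt t\,\log K\leq b<2\sqrt t\,\log K,\qquad K^8\leq\sigma<2K^8,
\]
and put
\[
 r=8t,\qquad \rho=2K,\qquad M=\sigma^6.
\]
Note that every fixed power of $\sigma$ is smaller than $2^t$.

We say that $G$ approximates $F$ with \emph{precision} $\delta$ if $|G(n)-F(n)|\leq\delta|F(n)|$ for all $n$. If factors are approximated with precisions $\delta_i$, their product is approximated with precision $\exp(\sum_i\delta_i)-1$.

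Two dyadic squares $Q,Q'$ of side $\ell$ form a \emph{separated pair} if they are not adjacent but their parents are. We always let $Q$ precede $Q'$ in the order of sites. A square belongs to at most $27$ separated pairs. If $c,c'$ are the centers, then for $x\in Q$ and $y\in Q'$,
\begin{equation}\label{eq:geometry}
 |x-c|,\ |y-c'|\leq\ell/\sqrt2,\qquad |y-c|\geq3\ell/2,\qquad |c-c'|\geq2\ell .
\end{equation}

Call two sites \emph{close} if their dyadic squares of side $\min(b,L)$ are adjacent. Parents of adjacent squares are adjacent. Hence two sites that are not close belong to exactly one separated pair, and its side is at least $b$. With
\[
 \Delta_{QQ'}(n)=\prod_{x\in Q,\,y\in Q'}(x-y)^{n_xn_y},
\]
we obtain
\begin{equation}\label{eq:factor}
 \Delta=\Delta_{\mathrm{close}}\ \Delta_{\mathrm{mid}}\ \Delta_{\mathrm{far}} .
\end{equation}
Here $\Delta_{\mathrm{close}}$ contains the close pairs of sites. The factors $\Delta_{\mathrm{mid}}$ and $\Delta_{\mathrm{far}}$ are the products of the $\Delta_{QQ'}$ with $b\leq\ell<64\sigma$ and with $\ell\geq64\sigma$, respectively. As in the example above, $\Delta_{\mathrm{close}}^q$ is represented exactly by means of the copies.

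\subsection{Intermediate distances}

\begin{prop}\label{prop:mid}
The function $\Delta_{\mathrm{mid}}^q$ is approximated with precision $O(KL^22^{-K})$ by a network whose load, apart from the copies, is $O((1+t/b)\log^2K)$.
\end{prop}

\begin{proof}
Fix a separated pair with $b\leq\ell<64\sigma$. From $x-y=(c-y)(1-\frac{x-c}{y-c})$ we get
\[
 \Delta_{QQ'}^q=\exp\Bigl(\sum_{k\geq0}f_kg_k\Bigr),
\]
with the linear forms
\begin{gather*}
 f_k=\sum_{x\in Q}n_x\Bigl(\frac{x-c}{\ell}\Bigr)^k,\qquad
 g_0=q\sum_{y\in Q'}n_y\log(c-y),\\
 g_k=-\frac qk\sum_{y\in Q'}n_y\Bigl(\frac{\ell}{y-c}\Bigr)^k\quad(k\geq1).
\end{gather*}
We use the principal logarithm; the branch does not matter because $q$ is an integer. By~\eqref{eq:geometry}, $|x-c|/|y-c|<1/2$. Hence $|f_kg_k|\leq\sigma^52^{-k}$ for all $k\geq0$. We make three approximations, each with precision at most $2^{-K}$.

\underline{Orders $k\geq\rho$} are dropped. Their sum is at most $2\sigma^52^{-2K}$.

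\underline{Orders $k\leq r$} are treated separately. We replace $\exp(f_kg_k)$ by its Taylor polynomial of degree $M$. The relative error is at most $\exp(2\sigma^5)(e\sigma^5/M)^{M}\leq2^{-K}$. The result is a polynomial of degree $2M$ in two linear forms, so it is a string of size at most $(2M+1)^2$.

\underline{Orders $r<k<\rho$} are treated together. Their sum $Z$ satisfies $|Z|\leq\sigma^52^{-8t}\leq2^{-2t}$. Thus $\sum_{m=0}^tZ^m/m!$ approximates $e^Z$ with precision $e^22^{-2t(t+1)}\leq2^{-K}$. The function $Z$ is quadratic in at most $2\rho$ linear forms, so it is a string of size at most $(2\rho+1)^2$. To represent the Taylor polynomial, we use a variable $m\in\{0,\ldots,t\}$ with weight $1/m!$, and $t$ strings. The $j$-th string has value $Z$ if $j\leq m$, and value $1$ otherwise.

All these strings live in the smallest rectangle containing $Q\cup Q'$, which also serves as the track of $m$. There are $O(t)$ strings, of size $K^{O(1)}$. By~\eqref{eq:strings}, the pair contributes a load $O((1+t/b)\log K)$ inside its rectangle. A bond lies in $O(1)$ rectangles for each $\ell$, and there are $O(\log K)$ values of $\ell$. Finally, there are $O(L^2)$ pairs, with $r+3$ approximations for each.
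\end{proof}

This argument does not extend to all distances. The number of scales would be of order $\log L$, and the required Taylor degrees would be powers of $L$.

\section{Decomposition into labels}\label{sec:far}

If $L<256\sigma$, then $\Delta_{\mathrm{far}}=1$. We assume $L\geq256\sigma$ until Sect.~\ref{sec:proofs}, and prove the following.

\begin{prop}\label{prop:far}
The function $\mathbf 1\{\sum_xn_x=N\}\,\Delta_{\mathrm{far}}^q$ is approximated with precision $O(L^42^{-K})$ by a network whose load, apart from the copies, is $O((1+t/b)\log K)$.
\end{prop}

\subsection{Moments and interaction between blocks}

For a separated pair with $\ell\geq64\sigma$, put
\[
 \kappa_{QQ'}(x,y)=\log(c-c')-\sum_{m=1}^{\rho-1}\frac{(-v)^m}{m},\qquad
 v=\frac{(x-c)-(y-c')}{c-c'} .
\]
This is a polynomial in $(x,y)$ of degree less than $\rho$. On $Q\times Q'$ we have $|v|\leq2^{-1/2}$, so $\kappa_{QQ'}$ is within $2^{-K}$ of a logarithm of $x-y$.

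For a block $P$ with lower left site $z_P$, define the moments
\[
 a_k(P)=\sum_{x\in P}n_x\Bigl(\frac{x-z_P}{4\sigma}\Bigr)^k,\qquad 0\leq k<\rho .
\]
They are linear forms in $n$, and
\begin{equation}\label{eq:asize}
 |a_k(P)|\leq\sigma^22^{-k}.
\end{equation}
We now extend the interaction to arbitrary complex arrays $\xi=(\xi_k(P))$. For a polynomial $f$ of degree less than $\rho$ and a dyadic square $Q$ of side at least $\sigma$, let
\[
 \mathcal L_Qf=\sum_{P\subset Q}\ \sum_{k<\rho}\xi_k(P)\,(4\sigma)^k\,\frac{f^{(k)}(z_P)}{k!}.
\]
Define
\begin{equation}\label{eq:W}
 W(\xi)=q\sum_{(Q,Q')}(\mathcal L_Q\otimes\mathcal L_{Q'})\,\kappa_{QQ'},
\end{equation}
where the sum is over the separated pairs with $\ell\geq64\sigma$. If $\xi=a$, Taylor's formula gives $\mathcal L_Qf=\sum_{x\in Q}n_xf(x)$. Therefore
\begin{equation}\label{eq:Wa}
 e^{W(a)}\text{ approximates }\Delta_{\mathrm{far}}^q\text{ with precision }O(L^42^{-K}).
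\end{equation}

The next lemma is our analogue of the bound on the left--right interaction in~\cite[Sect.~5.2]{jansen}. Its constant does not depend on $L$.

\begin{lemma}[Bounded interaction]\label{lem:bounded}
Suppose that all entries of $\xi$ and $\xi'$ have modulus at most $A$, and that $\xi_k(P)=\xi'_k(P)$ for $k\leq2$ and all $P$. Then
\[
 |W(\xi)-W(\xi')|\leq CA\sum_P\max_k|\xi_k(P)-\xi_k'(P)| .
\]
\end{lemma}

\begin{proof}
Let $P\subset Q$ and $P'\subset Q'$. If $|x-z_P|\leq\ell/8$ and $|y-z_{P'}|\leq\ell/8$, then $|v|\leq0.84$, so $|\kappa_{QQ'}(x,y)-\log(c-c')|\leq2$. By Cauchy's estimates, the coefficient of $\xi_k(P)\xi_l(P')$ in $W$ has modulus at most
\[
 2|q|\,(32\sigma/\ell)^{k+l}\qquad\text{if }(k,l)\neq(0,0).
\]
For fixed $P$ and $\ell$, at most $27(\ell/\sigma)^2$ blocks $P'$ occur, on either side of the pair. Since $32\sigma/\ell\leq1/2$, it follows that whenever all entries are bounded by $A$,
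\[
 \sum_{k\geq3}\Bigl|\frac{\partial W}{\partial\xi_k(P)}\Bigr|
 \leq A\sum_{\ell\geq64\sigma}27\Bigl(\frac\ell\sigma\Bigr)^2\cdot 8|q|\Bigl(\frac{32\sigma}{\ell}\Bigr)^3\leq CA .
\]
The sum runs over powers of two. Now integrate along the segment from $\xi$ to $\xi'$.
\end{proof}

\subsection{Labels with complex weights}

We keep the exact values $\xi_k(P)=a_k(P)$ for $k\leq2$. The other moments will be replaced by labels that range over a fixed finite set. The configuration $n$ enters only through the weights of these labels.

\begin{lemma}\label{lem:quad}
Equip $\C^d$ with the maximum norm, and let $|a|\leq\eta\leq\eta'/2$. Let $I$ be a finite linear combination of evaluations at points of norm at most $\eta$, whose coefficients have absolute sum at most $V$. Suppose that $Ip=p(a)$ for all polynomials $p$ of degree at most $m$. Then every entire function $G$ satisfies
\[
 |IG-G(a)|\leq2(V+1)(\eta/\eta')^{m+1}\sup_{|\xi|\leq\eta'}|G(\xi)| .
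\]
\end{lemma}

\begin{proof}
By Cauchy's estimate along complex lines, the homogeneous part of $G$ of degree $j$ is bounded on $|\xi|\leq\eta$ by $(\eta/\eta')^j$ times the supremum. Only the degrees $j>m$ contribute to $IG-G(a)$.
\end{proof}

We group the remaining entries of $\xi$ into \emph{units}. For each block $P$ there is one low unit $\xi_k(P)$ for every $3\leq k\leq r$, and one high unit $(\xi_k(P))_{r<k<\rho}$. To each unit $u$ we assign a functional $I_u$ and a radius $\eta_u'$. We drop $P$ from the notation.

\paragraph{Low units} Let $\lambda_0,\ldots,\lambda_M$ be the Lagrange polynomials for the nodes $\sigma^2i/M$, $i=0,\ldots,M$, and put
\begin{equation}\label{eq:low}
 I_uG=\sum_{i=0}^M\lambda_i(a_k)\,G(\sigma^2i/M).
\end{equation}
This is exact for polynomials of degree at most $M$. Since $|a_k|\leq\sigma^2$,
\[
 \sum_i|\lambda_i(a_k)|\leq\sum_i\frac{(2M)^M}{i!\,(M-i)!}=\frac{(4M)^M}{M!}\leq11^M.
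\]
Lemma~\ref{lem:quad}, with $\eta=\sigma^2$ and $\eta'_u=32\sigma^2$, gives
\begin{equation}\label{eq:lowerr}
 |I_uG-G(a_u)|\leq2^{-M}\sup_{|\xi_u|\leq\eta_u'}|G| .
\end{equation}

\paragraph{High units} Let $h=2^{-4t}$. For a polynomial $g$ of one variable and degree at most $t$,
\[
 g'(0)=\frac1h\sum_{i=0}^td_i\,g(ih),\qquad
 d_i=\frac{(-1)^{i-1}}{i}\binom ti\ \ (i\geq1),\qquad d_0=-\sum_{i\geq1}d_i .
\]
We have $\sum_i|d_i|\leq2^{t+1}$. With $e_k$ the coordinate vectors, put
\begin{equation}\label{eq:high}
 I_uG=\sum_{m=0}^t\frac1{m!}\sum_{\substack{r<k_1,\ldots,k_m<\rho\\0\leq i_1,\ldots,i_m\leq t}}\ \prod_{j=1}^m\frac{a_{k_j}d_{i_j}}{h}\ \ G\Bigl(h\sum_{j=1}^mi_je_{k_j}\Bigr).
\end{equation}
If $G$ is a polynomial of degree at most $t$, the differences equal the derivatives, and $I_uG=\sum_{m\leq t}(a_u\cdot\nabla)^mG(0)/m!=G(a_u)$.

By~\eqref{eq:asize}, $\sum_{k>r}|a_k|\leq\sigma^22^{-8t}\leq h$. The absolute sum of the coefficients in~\eqref{eq:high} is at most $\exp(\sigma^22^{-8t}\,2^{t+1}/h)\leq e$. We apply Lemma~\ref{lem:quad} with $\eta=t^2h$ and $\eta_u'=2^{-2t}$. Then $\eta/\eta_u'\leq2^{-t}$, and
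\begin{equation}\label{eq:higherr}
 |I_uG-G(a_u)|\leq8\cdot2^{-K-t}\sup_{|\xi_u|\leq\eta_u'}|G| .
\end{equation}

Now apply all these functionals at once, and define
\begin{equation}\label{eq:decomp}
 \Theta(n)=\Bigl(\bigotimes_uI_u\Bigr)e^{W}.
\end{equation}
This is a sum over labels. In each term, the dependence on $n$ factorizes over the blocks once the three lowest moments are fixed. It plays the role of the quasi-state decomposition in~\cite[Sect.~4.4]{jansen}.

\begin{lemma}\label{lem:theta}
$\Theta$ approximates $e^{W(a)}$ with precision $O(L^22^{-K})$.
\end{lemma}

\begin{proof}
Fix $n$, and write $I_u$ as evaluation at $a_u$ plus an error functional $J_u$. Expanding~\eqref{eq:decomp} gives one term for every set $S$ of units. In that term $J_u$ acts for $u\in S$, and all other variables take their values $a$. The empty set contributes $e^{W(a)}$.

Let $\delta_u$ be the prefactor in~\eqref{eq:lowerr} or~\eqref{eq:higherr}. Applying these bounds one unit at a time, we find that the term for $S$ is at most
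\[
 \prod_{u\in S}\delta_u\ \cdot\ \sup\bigl\{|e^{W(\xi)}|:\ |\xi_u|\leq\eta_u'\text{ for }u\in S,\ \xi=a\text{ elsewhere}\bigr\}.
\]
By Lemma~\ref{lem:bounded} with $A=32\sigma^2$, the supremum is at most $|e^{W(a)}|\prod_{u\in S}\exp(2CA\eta_u')$.

For a low unit, $\delta_u\exp(2CA\eta_u')=2^{-\sigma^6}\exp(O(\sigma^4))\leq2^{-K}$. For a high unit, $2CA\eta_u'\leq1$, and the same bound holds. There are at most $L^2$ units. The sum over $S\neq\emptyset$ is therefore at most $((1+2^{-K})^{L^2}-1)\,|e^{W(a)}|$.
\end{proof}

\subsection{The sum over labels as a network}

The terms in~\eqref{eq:decomp} can be much larger than their sum. It is therefore essential that the network reproduces each term exactly, without rounding.

\begin{proof}[Proof of Prop.~\ref{prop:far}]
By~\eqref{eq:Wa} and Lemma~\ref{lem:theta}, it suffices to represent $\mathbf 1\{\sum n_x=N\}\,\Theta(n)$ exactly.

\underline{Labels and their weights.} For $k\leq2$, the number $(4\sigma)^ka_k(P)$ is a Gaussian integer of modulus at most $2\sigma^4$. We compute it by forced partial sums along a spanning tree of $P$. This has load $O(\log K)$.

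For a low unit, the label $i$ is a variable at the root of a string in $P$. The string supplies the weight $\lambda_i(a_k)$ and has size $M+1$.

For a high unit, we use a variable $m$ with track $P$ and weight $1/m!$, and $t$ strings of size at most $\rho+1$. The root of the $j$-th string carries the label $(k_j,i_j)$. If $j\leq m$, the string has value $a_{k_j}d_{i_j}/h$. If $j>m$, it has value $1$ and the label is forced to be $(r+1,0)$.

Each block thus contains $O(t)$ strings of size $K^{O(1)}$. By~\eqref{eq:strings}, the load is $O((1+t/b)\log K)$. Every label has $O(\log K)$ binary digits, so each row of a block holds $O((1+t/b)\log K)$ digits.

\underline{Arithmetic.} The labels determine the array $\xi$ at which $e^W$ is evaluated. Its entries lie in $2^{-K}\Z[i]$ and have modulus at most $\sigma^2$. For a dyadic square $Q$ of side at least $\sigma$ and for $k<\rho$, let
\[
 \mu_k(Q)=2^K\mathcal L_Q(x^k)=\sum_{P\subset Q}\sum_{l\leq k}\binom kl z_P^{\,k-l}(4\sigma)^l\,2^K\xi_l(P).
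\]
This is a Gaussian integer of modulus at most $2^KL^2(3L)^\rho$. By~\eqref{eq:K} it has $O(K^2)$ binary digits, so the vector $\mu(Q)$ has $O(K^3)$ digits. For a block $P$, a circuit with $O(K^6)$ gates computes $\mu(P)$ from the labels, by $O(K^2)$ schoolbook multiplications and additions. For a larger square, $\mu(Q)$ is the sum of the vectors of its four children.

We store $\mu(Q)$ in the lower left block of $Q$. The vectors of the children are brought there by identity gates, along paths of blocks in $Q$. For each separated pair with $\ell\geq64\sigma$, we also bring $\mu(Q')$ there, along a path in the smallest rectangle containing $Q\cup Q'$. A given block meets $O(1)$ paths for each $\ell$, and there are at most $K$ values of $\ell$.

\underline{The factor $e^W$.} The term of the pair $(Q,Q')$ in~\eqref{eq:W} is a bilinear form in $\mu(Q)$ and $\mu(Q')$. Write real and imaginary parts in two's complement notation, so that they are linear functions of their digits. The term becomes $\sum_{i,j}\gamma_{ij}\beta_i\beta_j'$, where $\beta_i,\beta_j'\in\{0,1\}$ are the digits and the $\gamma_{ij}$ are complex constants. We compute each product $\beta_i\beta_j'$ by one gate, and attach to it the weight $\exp(\gamma_{ij}\beta_i\beta_j')$. This takes $O(K^6)$ gates per pair.

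Finally, $\mu_0(\Lambda)=2^K\sum_xn_x$. A comparison with $2^KN$ supplies the indicator.

Altogether each block contains $O(K^7)\leq\sigma$ gates. By Lemma~\ref{lem:circuit}, the circuit adds a load $O((1+t/b)\log K)$.
\end{proof}

\subsection{Proof of the upper bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use the factorization~\eqref{eq:factor}. The weights $w_x$ and the factor $\Delta_{\mathrm{close}}^q$ need only the copies. The other factors are given by Props.~\ref{prop:mid} and~\ref{prop:far}. If $L<256\sigma$, we replace Prop.~\ref{prop:far} by a count of the particles along a spanning tree of $\Lambda$, which has load $O(\log K)$.

By~\eqref{eq:K}, the total precision is $O(KL^42^{-K})=O(K2^{-K/2})$, and this is at most $2^{-K/8}\leq\eps$. The total load is
\[
 O\bigl(b+(1+t/b)\log^2K\bigr)=O(K^{1/4}\log K).
\]
Lemma~\ref{lem:peps} completes the proof.
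\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $\mathcal H$ be the span of the orthonormal functions $\psi_k(z)=(2\pi2^kk!)^{-1/2}z^ke^{-|z|^2/4}$, $0\leq k\leq qN$. Then $\Psi^{\mathrm{cont}}\in\mathcal H^{\otimes N}$.

Divide $[-R,R]^2$ into $L^2$ cells. For $f\in\mathcal H$, let $Sf$ vanish outside this square and equal, on each cell, the value of $f$ at its center. We have $|\nabla\psi_k(z)|\leq C(\sqrt k+|z|)$ and $\int|z|^2|\psi_k|^2=2k+2$. Hence
\[
 \|S\psi_k-\psi_k\|^2\leq C\,\frac{R^4(k+R^2)}{L^2}+\frac{2k+2}{R^2}.
\]
Take $R$ to be a large multiple of $N^2/\eps$, and then $L$ a power of two comparable to a large power of $N/\eps$. Summing over $k$ shows that $S-1:\mathcal H\to L^2(\C)$ has norm at most $\eps/(8N)$. The relative distance between $S^{\otimes N}\Psi^{\mathrm{cont}}$ and $\Psi^{\mathrm{cont}}$ is then at most $e^{\eps/8}-1\leq\eps/4$.

The function $S^{\otimes N}\Psi^{\mathrm{cont}}$ vanishes when two particles share a cell. In the occupation number basis it is a multiple of~\eqref{eq:psi}, with Gaussian weights. Apply Theorem~\ref{thm:upper} with $\eps/2$.
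\end{proof}

\section{Lower bound}\label{sec:lower}

We show that a square of side $s$ has about $2^{s^2}$ Schmidt coefficients that are not smaller than $\exp(-Cs^4\log s)$. A PEPS has Schmidt rank at most $D^{4s}$ across the boundary of that square.

Throughout this section we assume~\eqref{eq:half}. The number $s$ is a power of two with $s_0\leq s\leq L/4$, where $s_0$ is a large constant. We abbreviate by $\omega$ any number of the form $\exp(-Cs^4\log s)$, with $C>0$ depending only on $q$. Its value may change from line to line.

\subsection{A plasma estimate}

Let $P$ be the probability measure proportional to $|\Psi(n)|^2$, and put $\tau_x=n_x-1/2$. By the choice of the weights,
\[
 P(n)\propto\mathbf 1\Bigl\{\sum_x\tau_x=0\Bigr\}\,e^{-qU(n)},\qquad U(n)=-\sum_{x\neq y}\tau_x\tau_y\log|x-y| .
\]

\begin{lemma}\label{lem:tame}
There are a dyadic square $\Omega$ of side $4s$ and a set of configurations of probability at least $1/2$, such that each $n$ in this set has the following properties.
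\begin{enumerate}
\item[(i)] The number of particles in $\Omega$ lies between $s^2$ and $15s^2$.
\item[(ii)] If $n'$ has $N$ particles and agrees with $n$ outside $\Omega$, then $\omega\leq|\Psi(n')/\Psi(n)|\leq\omega^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_x$ be the uniform probability measure on the circle of radius $1/2$ around $x$. Let $\phi(z)=-\sum_x\tau_x\log\max(|z-x|,1/2)$, so that $-\nabla^2\phi=2\pi\sum_x\tau_x\nu_x$. For neutral configurations, Newton's theorem gives
\begin{equation}\label{eq:onsager}
 \int_{\C}|\nabla\phi|^2=2\pi\Bigl(U(n)+\frac{L^2\log2}{4}\Bigr).
\end{equation}

Tile $\Lambda$ by dominoes and put one particle uniformly at random in each, independently. Under this trial measure $U$ has mean zero. The entropy of $P$ is at most $L^2\log2$, so the Gibbs variational principle gives $q\,\E U\leq L^2\log2$. Hence $\E\int|\nabla\phi|^2\leq6L^2$.

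For a dyadic square $\Omega$ of side $4s$, let $\widetilde\Omega$ be the union of the unit cells centered at its sites. By averaging, some $\Omega$ has $\E\int_{\widetilde\Omega}|\nabla\phi|^2\leq96s^2$. With probability at least $1/2$ we then have
\begin{equation}\label{eq:tame}
 \int_{\widetilde\Omega}|\nabla\phi|^2\leq192s^2 .
\end{equation}
We check (i) and (ii) under this condition.

Let $\zeta(z)=\min\{1,\operatorname{dist}(z,\C\setminus\widetilde\Omega)/\sqrt s\}$. Then $\int|\nabla\zeta|^2=O(\sqrt s)$, and
\[
 2\pi\sum_x\tau_x\nu_x(\zeta)=\int\nabla\phi\cdot\nabla\zeta=O(s^{5/4}).
\]
We have $\nu_x(\zeta)=1$ for all but $O(s^{3/2})$ sites of $\Omega$. So $\Omega$ contains $8s^2+O(s^{3/2})$ particles, which proves (i).

For (ii), let $d=n'-n$ and let $\phi_d$ be the corresponding change of $\phi$. By~\eqref{eq:onsager},
\[
 U(n')-U(n)=2\sum_{x\in\Omega}d_x\nu_x(\phi)+\frac1{2\pi}\int|\nabla\phi_d|^2 .
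\]
The last term equals $-\sum_{x\neq y}d_xd_y\log|x-y|+\log2\sum_xd_x^2=O(s^4\log s)$. In the first term we may subtract from $\phi$ its mean $\bar\phi$ over $\widetilde\Omega$, because $\sum_xd_x=0$. The trace inequality in each unit cell, the Cauchy--Schwarz inequality and Poincar\'e's inequality then bound it by
\[
 Cs\,\|\phi-\bar\phi\|_{H^1(\widetilde\Omega)}\leq Cs^2\|\nabla\phi\|_{L^2(\widetilde\Omega)}=O(s^3). \qedhere
\]
\end{proof}

\subsection{Two mirror blocks}

Let $A$ be a square of $s^2$ sites. Choose the origin so that its lowest row has imaginary part $1/2$. For subsets $X,X'\subset A$ of size $s^2/2$, put
\[
 G(X,X')=\prod_{x\in X,\,x'\in X'}\frac{1}{-i(x-\overline{x'})}.
\]
Each denominator has modulus between $1$ and $3s$. Hence $\omega\leq|G(X,X')|\leq1$.

\begin{lemma}\label{lem:gram}
For $q\geq1$, the matrix with entries $G(X,X')^q$ is Hermitian, and its eigenvalues are at least $\omega$.
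\end{lemma}

\begin{proof}
The $s^2\times s^2$ matrix
\[
 \Gamma(x,x')=\frac1{-i(x-\overline{x'})}=\int_0^\infty e^{i\theta x}\,\overline{e^{i\theta x'}}\,d\theta
\]
is positive definite, and its norm is at most $s^2$. Cauchy's determinant formula expresses its minors as
\begin{equation}\label{eq:cauchy}
 \det\Gamma[X,X']=V(X)\,\overline{V(X')}\,G(X,X'),
\end{equation}
where $V(X)$ is the Vandermonde determinant of the points $-ix$, $x\in X$. We have $1\leq|V(X)|\leq\omega^{-1}$. The same formula with $X=X'=A$ gives $\det\Gamma\geq(3s)^{-s^4}$.

The minors in~\eqref{eq:cauchy} are the entries of the exterior power of $\Gamma$ of order $s^2/2$. Its smallest eigenvalue is the product of the $s^2/2$ smallest eigenvalues of $\Gamma$, which is at least $\det\Gamma/\|\Gamma\|^{s^2/2}\geq\omega$. Therefore $G\geq\omega$ as a matrix.

By Schur's product theorem, the entrywise product of the positive semidefinite matrix $G-\omega\mathbf 1$ with the $(q-1)$-st entrywise power of $G$ is positive semidefinite. So the eigenvalues of the $q$-th entrywise power are at least $\omega\min_XG(X,X)^{q-1}$.
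\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\Omega$ from Lemma~\ref{lem:tame}. Consider the configurations $\eta$ outside $\Omega$ that are restrictions of configurations in the set given by that lemma. Together they carry at least half of $\|\Psi\|^2$. So one of them satisfies
\[
 \|\Phi(\cdot,\eta)-\Psi(\cdot,\eta)\|^2\leq2\eps^2\|\Psi(\cdot,\eta)\|^2 .
\]
Fix this $\eta$, and rescale $\Phi$ and $\Psi$ so that $\|\Psi(\cdot,\eta)\|=1$. There are at most $2^{16s^2}$ configurations in $\Omega$. By (ii), every extension of $\eta$ with $N$ particles therefore has an amplitude of modulus between $\omega$ and $1$.

Choose dyadic squares $A,B\subset\Omega$ of side $s$, with $A$ directly above $B$. Shift the origin so that $B=\overline A$. By (i), we can fix the configuration in $\Omega\setminus(A\cup B)$ so that exactly $s^2$ particles remain for $A\cup B$. For $X,X'\subset A$ of size $s^2/2$, occupy $X$ in $A$ and $B\setminus\overline{X'}$ in $B$. Let $T(X,X')$ be the value of $\Psi$ on this configuration.

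All pairs in $A\times B$ are ordered in the same way, and their contribution is, up to a constant sign,
\[
 \prod_{x\in X}\prod_{y\in B}(x-y)^q\ \Big/\prod_{x\in X,\,x'\in X'}(x-\overline{x'})^q .
\]
Every other factor of $\Psi$ depends on $X$ alone or on $X'$ alone. Thus
\[
 T(X,X')=f(X)\,g(X')\,G(X,X')^q
\]
for some functions $f,g$. Since $|T|\geq\omega$ and $|G|\leq1$, we have $\min|f|\cdot\min|g|\geq\omega$. By Lemma~\ref{lem:gram}, all singular values of $T$ are at least $\omega$.

The corresponding matrix of values of $\Phi$ is within $\sqrt2\,\eps$ of $T$ in operator norm. If $\sqrt2\,\eps<\omega$, it is invertible. Its rank is at most $D^{4s}$, because at most $4s$ bonds leave $A$. Hence
\[
 D^{4s}\geq\binom{s^2}{s^2/2}\geq\frac{2^{s^2}}{s^2+1},
\]
and $\log D\geq s/10$.

It remains to choose $s$. Let $\mathfrak m$ be the minimum in the statement of the theorem, and let $s$ be the largest power of two not exceeding $c\,\mathfrak m$. If $c>0$ is small enough, then $s\leq L/4$ and $\sqrt2\,\eps<\omega$. If $s\geq s_0$, we obtain $\log D\geq c\,\mathfrak m/20$. Otherwise $\mathfrak m$ is bounded by a constant, and the claim holds trivially for small $c_q$.
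\end{proof}

\begin{remark}
The proof uses the PEPS only through its Schmidt rank across the boundary of $A$. Since $A$ and $B$ are intervals in the order of sites and hold fixed numbers of particles, the bound also applies to fermionic PEPS.
\end{remark}

\end{document}
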